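\documentclass[preprintnumbers,amsmath,amssymb,floatfix,12pt,nofootinbib]{revtex4}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Collapse of null fluid without symmetry in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{Abstract:} We solve the Einstein equations in $n+2\geq4$
dimensions for Husain's null fluid with an arbitrary equation of
state, assuming only that its converging rays have no shear and no
twist. The mass function contains two arbitrary functions of time and
of all the angles. For $p=w(r)\rho$ and $p=P(\rho)$, with
$0\leq p\leq\rho$, we find necessary and sufficient conditions for
this angular dependence to be compatible with the energy conditions at
all radii. We then construct exact solutions with no Killing vector
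which start from flat space, end in a black hole and obey the dominant
energy condition everywhere.
\end{abstract}
\maketitle

\newpage
\section{Introduction}

Much of our understanding of gravitational collapse comes from exact
solutions, beginning with the dust ball \cite{snyder} and the null
dust of Vaidya \cite{vaidya}. Husain \cite{husain} added pressure to
the latter, and his null fluid has become a standard model of
collapse. It has been studied with a general mass function
\cite{wang}, in higher dimensions \cite{patel,rocha,debnath,dawood},
with plane symmetry \cite{plane}, with Hagedorn and polytropic
equations of state (EoS) \cite{harko,vert,kud}, and as a test of
cosmic censorship \cite{mgm}. Its violations of the energy conditions
are examined in \cite{booth}. In all these models the mass and the
density are constant on each wave front.

The natural setting for removing the symmetry is the
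Robinson--Trautman class, in which the rays have neither shear nor
twist. Podolsk\'y and Ortaggio \cite{po} found all its pure radiation
solutions in any dimension and showed that the mass cannot depend on
the angles. Maxwell fields and $p$-forms were treated in
\cite{opz1,opz2}, and the second of these papers gives the form of the
metric for any aligned Ricci tensor of type II. Koko\v{s}ka and
Ortaggio \cite{ko} obtained radiating solutions in even dimensions for
conformally invariant electrodynamics. Other nonlinear electrodynamics
were considered in four dimensions in \cite{tahamtan}. To our
knowledge, neither the solution for a null fluid with a general EoS
nor the effect of the energy conditions on its angular dependence has
been determined.

Jamil and Farooq \cite{jf} found the spherical mass functions in $n+2$
dimensions for the three laws $p=-Ar+B\rho$, $p=(Dr+Er^2)\rho$ and
$p=Cr^k\rho$. Here we allow any EoS and assume no symmetry. The main
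observation is that the second null vector of the fluid need not be
orthogonal to the wave fronts, just as for the second principal null
direction of a radiating Maxwell field. As a result, both integration
functions of the spherical solution may depend on all the angles
(Theorem 1). We then decide exactly when the energy conditions permit
this (Theorem 2). For $p=w\rho$ they do so only if $w=0$ or $w=2/n$.
For $p=P(\rho)$ the density can depend on the angles if and only if
$\int^\infty P\rho^{-2}d\rho<\infty$ and $dP/d\rho\leq2/n$ at
$\rho=0$. Finally we form black holes from flat space with an
arbitrary angular profile and study their horizons (Theorem 3).

\section{Modeling of system}

We consider a smooth spacetime of dimension $n+2$, $n\geq2$, obeying
$G_{\mu\nu}=T_{\mu\nu}$ with the source used in
\cite{husain,debnath,jf},
\begin{equation}\label{T}
T_{\mu\nu}=\sigma l_\mu l_\nu+(\rho+p)(l_\mu\eta_\nu+l_\nu\eta_\mu)
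+p\,g_{\mu\nu}.
\end{equation}
Here $l$ and $\eta$ are future null vectors with $l\cdot\eta=-1$, and
$\rho+p>0$ inside the fluid. We assume that $l$ is hypersurface
orthogonal (hence geodesic), shear-free and converging. The direction
of $\eta$ is left to the field equations.

Since $T(\eta,\eta)=\sigma$, the null energy condition requires
$\sigma\geq0$. The part of Eq.~(\ref{T}) without $\sigma$ is diagonal
in an orthonormal frame, with density $\rho$ and pressures
$(-\rho,p,\dots,p)$. Thus, when $0\leq p\leq\rho$, the null, weak and
dominant energy conditions are each equivalent to $\sigma\geq0$.

\subsection{Mass function}

A prime stands for $\partial_r$ and a dot for $\partial_v$. The
symbols $\nabla$, $\Delta$ and $|\cdot|$ refer to the $n$-dimensional
metric $h$ below, whose Ricci tensor is $\mathcal R_{ij}$.

\begin{theorem}
A metric solves the field equations with such a source if and only if
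it can be written locally as
\begin{equation}\label{metric}
ds^2=-f\,dv^2+2\,dv\,dr+r^2h_{ij}(v,x)\,dx^idx^j,\qquad
f=\kappa-2br-\frac{m(v,r,x)}{r^{n-1}},
\end{equation}
with $\mathcal R_{ij}=(n-1)\kappa h_{ij}$, $\dot h_{ij}=2bh_{ij}$ and
$nm'>rm''$. Taking $l_\mu dx^\mu=-dv$, the fluid variables are
\begin{equation}\label{rhop}
\rho=\frac{nm'}{2r^n},\qquad p=-\frac{m''}{2r^{n-1}},\qquad
\sigma=\frac{Q}{2r^n},
\end{equation}
\begin{equation}\label{Q}
Q=n\dot m+nb\left[(n+1)m-rm'\right]+\Delta\kappa-\frac{\Delta m}{r}
-\frac{|\nabla(rm'-m)|^2}{r^2(nm'-rm'')}.
\end{equation}
Hence any EoS $p=\mathcal P(r,\rho)$ is equivalent to the ordinary
differential equation
\begin{equation}\label{ode}
m''=-2r^{n-1}\,\mathcal P\!\left(r,\frac{nm'}{2r^n}\right),
\end{equation}
whose two integration constants are arbitrary functions of $(v,x)$.
\end{theorem}

\pf For vectors $X,Y$ orthogonal to $l$, Eq.~(\ref{T}) gives
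$\mathrm{Ric}(X,Y)=(2\rho/n)g(X,Y)$. In coordinates adapted to the
rays this means $R_{rr}=R_{ri}=0$ and $R_{ij}\propto g_{ij}$. We use
the computation of \cite{po}, Secs.~2 and 3, with $u=-v$. There it is
shown that $R_{rr}=R_{ri}=0$ leads to
\[
ds^2=-f\,dv^2+2\,dv\,dr+r^2h_{ij}(dx^i+W^idv)(dx^j+W^jdv),\qquad
W^i=e^i+\frac{\beta^i}{r^{n+1}},
\]
with $h$, $e$, $\beta$ independent of $r$. A $v$-dependent change of
$x$ removes $e^i$. Up to a multiple of $h_{ij}$, Eq.~(12) of \cite{po}
then reads
\[
R_{ij}=\mathcal R_{ij}-\frac n2\,r\dot h_{ij}
-\frac{(\mathcal L_\beta h)_{ij}}{2r^n}
-\frac{(n+1)^2\beta_i\beta_j}{2r^{2n}}.
\]
The four powers of $r$ are distinct, so each term is pure trace. Since
$\beta_i\beta_j$ has rank at most one, $\beta=0$. This gives
Eq.~(\ref{metric}) and the conditions on $h$; the formula for $f$
simply defines $m$.

For the metric (\ref{metric}) with any $f$, put
$\xi=\partial_v+\frac12f\partial_r$. Then $R_{rr}=R_{ri}=0$, and
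Eqs.~(12), (26), (27) and (31) of \cite{po} become
\begin{align*}
R_{ij}&=\left[(n-1)\kappa-2nbr-r^{2-n}(r^{n-1}f)'\right]h_{ij},\\
R_{vr}&=-\tfrac12r^{-n}(r^nf')'-nb/r,\\
R_{vi}&=-\tfrac12r^{2-n}(r^{n-2}\partial_if)'-(n-1)\partial_ib,\\
\mathrm{Ric}(\xi,\xi)&=\frac{\Delta f}{2r^2}-\frac{n\dot f}{2r}
+\frac{nbf'}{2}-\frac{nbf}{r}-n\dot b-nb^2 .
\end{align*}
Schur's lemma gives $(n-2)\nabla\kappa=0$. The variation of the scalar
curvature under $\dot h=2bh$ gives
$n\dot\kappa=-2nb\kappa-2\Delta b$. Substituting $f$ and using these
two identities, we find
\begin{gather*}
G_{vr}=-\frac{nm'}{2r^n},\qquad
G_{ij}=-\frac{m''}{2r^{n-1}}\,g_{ij},\qquad
G(\xi,\partial_i)=\frac{\partial_i(rm'-m)}{2r^n},\\
2r^nG(\xi,\xi)=n\dot m+nb\left[(n+1)m-rm'\right]+\Delta\kappa
-\frac{\Delta m}{r}.
\end{gather*}

The general null covector with $l\cdot\eta=-1$ is
\[
\eta_\mu dx^\mu=dr-\tfrac12\left(f+r^{-2}|z|^2\right)dv+z_idx^i .
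\]
With it, Eq.~(\ref{T}) has $T_{rr}=T_{ri}=0$, $T_{vr}=-\rho$,
$T_{ij}=pg_{ij}$ and
\[
T(\xi,\partial_i)=-(\rho+p)z_i,\qquad
T(\xi,\xi)=\sigma+(\rho+p)r^{-2}|z|^2 .
\]
All the field equations therefore hold exactly when
\[
z_i=-\frac{\partial_i(rm'-m)}{nm'-rm''}
\]
and $\rho$, $p$, $\sigma$ are given by Eqs.~(\ref{rhop}) and
(\ref{Q}). \epf

The last step divides by $\rho+p$, which explains why pure radiation
has no such freedom. Taking for $h$ the unit sphere ($\kappa=1$,
$b=0$) and $m=m(v,r)$, we recover the equations of \cite{jf}.

We examine the energy conditions for the following equations of state:
\begin{enumerate}
\item $p=w\rho$, with a constant $0\leq w\leq1$,
\item $p=w(r)\rho$, with $w$ smooth for $r>0$ and $0\leq w\leq1$,
\item $p=P(\rho)$, with $P$ smooth on $[0,\infty)$ and
$0\leq P(\rho)\leq\rho$.
\end{enumerate}
In all three cases we write $w=p/\rho$, so that Eq.~(\ref{ode})
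becomes $rm''=-nwm'$. Fix one positive solution $m'=\tau(r)$. Every
solution with $\rho>0$ is then
\begin{equation}\label{sol}
m=\mu(v,x)+\int_1^ru(s,\nu)\,ds,\qquad
u(r,\nu)=N\tau\!\left(\frac{r}{N^\delta}\right),\qquad
N=e^{\nu(v,x)},
\end{equation}
where $\delta=0$ in cases 1 and 2, and $\delta=1/n$ in case 3. In the
first two cases this follows from linearity. In the third, the
equation is $r\rho'=-n(\rho+P)$. Its positive solutions decrease from
$\infty$ to $0$ on $0<r<\infty$, and they differ only by a rescaling
of $r$. Denoting $\partial_\nu$ by a subscript, we have
\begin{equation}\label{basic}
-n\tau\leq r\tau'\leq0,\qquad u\leq u_\nu=(1+n\delta w)u\leq2u .
\end{equation}
So for bounded $\nu$, both $u$ and $u_\nu$ lie between two positive
multiples of $\tau(r)$, uniformly in $r$.

When $\tau$ is integrable at $r=0$ we also write
\begin{equation}\label{M}
m=F+M,\qquad M=\int_0^ru\,ds=N^{1+\delta}U(y),\qquad
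U(y)=\int_0^y\tau\,ds,\qquad y=\frac r{N^\delta},
\end{equation}
with $F$ independent of $r$. As $u$ does not increase with $r$, we
have $ru\leq M$. Differentiation gives
$M_\nu=(1+\delta)M-\delta ru$ and
$M_{\nu\nu}=(1+\delta)M_\nu-\delta ru_\nu$. Together with
Eq.~(\ref{basic}) and $\delta\leq\frac12$, this yields
\begin{equation}\label{Mb}
M\leq M_\nu\leq2M,\qquad 0\leq M_{\nu\nu}\leq3M,\qquad
|ru_\nu-M_\nu|\leq2M .
\end{equation}

\subsection{Energy conditions}

The surfaces of constant $v$ and $r$ are the wave fronts. We call a
solution (\ref{metric}) \textit{admissible} if it is defined for $v$
in an open interval, for all $r>0$ and for $x$ in a closed connected
manifold $\Sigma$, and has $\rho>0$ and $\sigma\geq0$ everywhere. We
take $r$ to be the areal radius, so the volume of $h$ is constant and
$\int_\Sigma b=0$. (In cases 1 and 3 this only fixes the
parametrization of $v$.) Put
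\[
J(r)=1+\left|\int_1^r\tau\,ds\right|
\]
and consider two conditions on the EoS:
\begin{align}
&\tau(0^+)<\infty\qquad\text{and}\qquad
\sup_{r\geq1}\frac{U(r)}{r^2\tau(r)}<\infty,\tag{I}\\
&\int_1^\infty\tau\,dr<\infty\qquad\text{and}\qquad
\sup_{r>0}\frac1{J(r)}\left(\frac1r+\frac1{r^2\tau(r)}\right)<\infty.
\tag{II}
\end{align}
They exclude each other, since (II) forces $J(0^+)=\infty$.

\begin{theorem}
Fix an EoS from cases 1--3.

(a) There is an admissible solution whose density is nonconstant on
some front if and only if (I) holds.

(b) There is an admissible solution whose density is constant on every
front, but whose mass is nonconstant on some front, if and only if
(II) holds.

If neither condition holds, every admissible solution has $m=m(v,r)$.
\end{theorem}

\pf In the proofs, $c$ and $C$ denote positive constants independent
of $r$ and $x$. We first note that $r\tau\leq CJ$. For $r\geq2$ this
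follows from the monotonicity of $\tau$. For $r\leq\frac12$ it follows
from $\tau\geq2^{-n}\tau(r)$ on $[r,2r]$, and in between it is
trivial. At fixed $v$, Eq.~(\ref{sol}) thus gives
$|m|+|\dot m|+rm'\leq CJ$. So $Q\geq0$ implies
\begin{equation}\label{master}
\frac{\Delta m}{r}+\frac{|\nabla(rm'-m)|^2}{n(1+w)r^2u}\leq CJ(r)
\qquad\text{for all }r>0 .
\end{equation}

\textit{Necessity of (I).} Fix $v$ such that the density, and hence
$\nu$, is nonconstant. By Eq.~(\ref{master}), $\Delta m\leq CrJ$.
Since $\int_\Sigma\Delta m=0$, also $\int_\Sigma|\Delta m|\leq CrJ$.
Every smooth function $\zeta$ of zero mean is the Laplacian of a
smooth function, so integration by parts gives
\begin{equation}\label{test}
\left|\int_\Sigma\zeta m\right|\leq C_\zeta\,rJ(r).
\end{equation}
Choose $\min\nu<\nu_1<\nu_2<\max\nu$. Let $\zeta_1,\zeta_2\geq0$ be
smooth functions of unit integral, supported where $\nu<\nu_1$ and
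where $\nu>\nu_2$ respectively. For $\zeta_0=\zeta_2-\zeta_1$,
\begin{equation}\label{gap}
\int_\Sigma\zeta_0\,u(r,\nu)\geq u(r,\nu_2)-u(r,\nu_1)\geq c\,\tau(r).
\end{equation}
For $r<1$, Eqs.~(\ref{sol}), (\ref{test}) and (\ref{gap}) give
$cJ-C\leq CrJ$. Hence $J(0^+)<\infty$ and we may use Eq.~(\ref{M}).
Letting $r\to0$ in Eq.~(\ref{test}) shows that
$\int_\Sigma\zeta F=0$ for every $\zeta$, so $F$ is constant on
$\Sigma$. Now Eqs.~(\ref{test}) and (\ref{gap}) give $U(r)\leq Cr$ for
$r<1$. As $\tau\leq U/r$, we obtain $\tau(0^+)<\infty$.

Next let $r\geq1$. Then $J\leq CU(r)$, and $|\Delta m|\leq CU(r)$ by
Eq.~(\ref{Mb}). Also $\nabla(rm'-m)=(ru_\nu-M_\nu)\nabla\nu$. At a
point where $\nabla\nu\neq0$, Eq.~(\ref{master}) therefore gives
\[
|M_\nu-ru_\nu|\leq Cr\sqrt{\tau U}.
\]
Moreover $ru_\nu\leq Cr\tau\leq Cr\sqrt{\tau U}$, because
$\tau\leq U$ for $r\geq1$. Since $M_\nu\geq cU$, it follows that
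$U\leq Cr^2\tau$.

\textit{Sufficiency of (I).} Let $h$ be the unit sphere and
$m=F(v)+M$. Then
\[
Q=n\dot F+nM_\nu\dot\nu
-\frac{M_\nu\Delta\nu+M_{\nu\nu}|\nabla\nu|^2}{r}
-\frac{(ru_\nu-M_\nu)^2|\nabla\nu|^2}{n(1+w)r^2u}.
\]
Put $Z(y)=U(y)^2/(y^2\tau(y))$. Since $ru\leq M$, we have
$M/r\leq M^2/(r^2u)=NZ(y)$. Equation~(\ref{Mb}) now gives
\begin{equation}\label{lower}
Q\geq n\dot F+nM_\nu\dot\nu-KNZ(y),\qquad
K=\sup\left(2|\Delta\nu|+5|\nabla\nu|^2\right).
\end{equation}
Condition (I) implies $Z\leq Z_0(1+U)$ on $(0,\infty)$ for some
constant $Z_0$. Take $\nu=\lambda v+\psi(x)$ on $0<v<1$, where
$\psi\geq0$ is any smooth nonconstant function and $\lambda=KZ_0/n$.
Then $N\geq1$, so $M_\nu\geq NU(y)$ and $Q\geq n\dot F-KZ_0N$. This is
positive if $\dot F$ is large enough.

\textit{Necessity of (II).} Now $\nu=\nu(v)$. Writing
$H=\int_1^ru\,ds$, we have
\begin{equation}\label{Q2}
Q=n\dot\mu+n\dot\nu H_\nu+nb\left[(n+1)(\mu+H)-ru\right]+\Delta\kappa
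-\frac{\Delta\mu}{r}-\frac{|\nabla\mu|^2}{n(1+w)r^2u}.
\end{equation}
Fix $v$ such that $\mu$ is nonconstant. The set where $\Delta\mu>0$ is
open and nonempty, so it contains a point with $\nabla\mu\neq0$. At
that point Eq.~(\ref{master}) gives the second half of (II). In
particular $H_\nu\to-\infty$ as $r\to0$.

Suppose that $\int_1^\infty\tau\,dr=\infty$, so that $H$ and $H_\nu$
tend to $+\infty$ as $r\to\infty$. Integrating Eq.~(\ref{Q2}) over
$\Sigma$ and using $\int_\Sigma b=0$, we get $\dot\nu H_\nu\geq-C$ for
all $r$. Hence $\dot\nu=0$ at this $v$. For $r\geq1$ we have
$ru\leq H+C$, so the bracket in Eq.~(\ref{Q2}) tends to $+\infty$ as
$r\to\infty$. The other terms stay bounded above. Thus $b\geq0$, and
so $b=0$. What remains of Eq.~(\ref{Q2}) gives $\Delta\mu\leq Cr$ for
all $r>0$. Hence $\Delta\mu\leq0$ everywhere, a contradiction.

\textit{Sufficiency of (II).} On the unit sphere take $\nu=-v$ and
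$\mu=\lambda v+\alpha\psi(x)$, with $0<v<1$, $0<\alpha<1$ and $\psi$
smooth and nonconstant. For $r\leq1$ we have $-H_\nu\geq c(J-1)$,
while $H_\nu$ and $J$ are bounded for $r\geq1$. So
$n\dot\nu H_\nu\geq cJ-C$ for all $r$. By (II), the last two terms of
Eq.~(\ref{Q2}) are at most $C\alpha J$ in size. Therefore
$Q\geq n\lambda-C+(c-C\alpha)J$, with $c$ and $C$ independent of $v$,
$\alpha$ and $\lambda$. This is positive for small $\alpha$ and large
$\lambda$. \epf

\subsection{Collapse and horizon}

The fluid has finite mass when $U(\infty)<\infty$. Combined with (I),
this reads
\begin{equation}\label{fin}
\tau(0^+)<\infty,\qquad\int_0^\infty\tau\,dr<\infty,\qquad
\inf_{r\geq1}r^2\tau(r)>0 .
\end{equation}
Let $h$ be the unit sphere $S^n$, of area $\omega_n$, and let
$\langle\cdot\rangle$ denote the average over it. Choose any duration
$v_1>0$, any final mass $m_1>0$ and any smooth profile $\psi$ on
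$[0,v_1]\times S^n$. Let $\epsilon(v)=\exp[-1/(v(v_1-v))]$ for
$0<v<v_1$, and $\epsilon=0$ otherwise. For a constant $0<\alpha<1$ set
\begin{equation}\label{bh}
m=F(v)+N^{1+\delta}U\!\left(\frac r{N^\delta}\right),\qquad
N=\alpha\epsilon^2e^{\psi},\qquad
F=m_1\frac{\int_0^v\epsilon}{\int_0^{v_1}\epsilon},
\end{equation}
with $m=F$ where $N=0$.

\begin{theorem}
Let the EoS belong to cases 1--3 and satisfy Eq.~(\ref{fin}). For all
sufficiently small $\alpha$ the following hold.

(a) The metric is smooth for $r>0$, flat for $v\leq0$, and
Schwarzschild--Tangherlini with $m=m_1$ for $v\geq v_1$. It obeys the
EoS and the dominant energy condition everywhere, and $\dot m>0$ for
$0<v<v_1$.

(b) If $\psi$ is invariant under no nontrivial one-parameter group of
rotations, the region $0<v<v_1$ has no nonzero Killing vector.

(c) Each cone of constant $v\in(0,v_1)$ has exactly one smooth
marginally outer trapped cut $r=r_H(v,x)$. It has $\dot r_H>0$, and
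its area $\mathcal A$ obeys the Penrose inequality
\[
(\mathcal A/\omega_n)^{(n-1)/n}\leq\langle m(v,\infty,\cdot)\rangle .
\]

(d) The centre $r=0$ is a curvature singularity for $v>0$. If
$m_1>(v_1/2)^{n-1}$, it is hidden from infinity, together with its
initial point $v=0$.
\end{theorem}

\pf (a) By Eq.~(\ref{fin}), $U$ and $Z$ are bounded, so
$M_\nu\leq CN$. The constant $K$ of Eq.~(\ref{lower}) depends only on
$\psi$. Further,
\[
N(1+|\dot\nu|)\leq C\alpha(\epsilon^2+\epsilon|\dot\epsilon|)
\leq C\alpha\epsilon,
\]
whereas $\dot F$ is a fixed positive multiple of $\epsilon$. So both
$Q$ and $\dot m=\dot F+M_\nu\dot\nu$ are at least
$(c-C\alpha)\epsilon$, with $c$ and $C$ independent of $v$ and
$\alpha$. This is positive for small $\alpha$.

Smoothness at $v=0$ and $v=v_1$ is clear when $\delta=0$. In case 3,
the derivatives of $M$ in $\nu$ and $\ln r$ equal $N^{1+\delta}$ times
linear combinations of the functions $(y\partial_y)^jU$. These are
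bounded for $y\geq1$. Indeed $y\partial_yU=y\tau\leq U$ and
$y\partial_y(y\tau)=(1-nw)y\tau$, and $y\partial_y$ acts as
$-n(\rho+P)\partial_\rho$ on $w=P/\rho$, which is smooth up to
$\rho=0$. The derivatives of $\nu$ grow at most like powers of $1/v$
and $1/(v_1-v)$. So $M$ vanishes to all orders at both ends, locally
uniformly in $r$.

(b) As $\sigma>0$, the only null eigendirection of $T^\mu{}_\nu$ is
$l$. The flow of a Killing vector $X$ therefore sends $v$ to a
function of $v$. It then preserves the vector field
$\mathrm{grad}\,v/\Box v=r\partial_r/n$, which is unchanged by
reparametrizing $v$. Hence
\[
X=a(v)\partial_v+r\tilde a(v,x)\partial_r+Y^i(v,x)\partial_i .
\]
The $vr$ component of Killing's equation gives $\tilde a=-\dot a$, and
the $ij$ components give $\mathcal L_Yh=2\dot ah$. Integrating the
trace over $S^n$ yields $\dot a=0$, so $Y$ is a rotation. The $vi$
components give $\dot Y=0$, and the $vv$ component gives
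$a\dot m+M_\nu Y(\psi)=0$. In the limit $r\to0$ this is $a\dot F=0$.
Thus $a=0$ and $Y(\psi)=0$, so $Y=0$.

(c) We follow the method used for vacuum and pure radiation by Tod
\cite{tod} and Sv\'{\i}tek \cite{svitek}. A cut $S$ given by
$r=e^{\chi(x)}$ has the null normals $l=-\partial_r$ and
\[
L=\partial_v+\tfrac12\left(f-|\nabla\chi|^2\right)\partial_r
-r^{-1}\nabla^i\chi\,\partial_i .
\]
Its mean curvature vector is $\theta_Ll+\theta_lL$, where
$\theta_l=-n/r$ and $\theta_L$ are the two expansions. The function
$\phi=r-e^\chi$ vanishes on $S$, so
\[
0=\mathrm{tr}_S\,\mathrm{Hess}\,\phi+\theta_L\,l(\phi)
+\theta_l\,L(\phi).
\]
On $S$ we have $l(\phi)=-1$, $L(\phi)=\frac12(f+|\nabla\chi|^2)$ and
$\mathrm{tr}_S\,\mathrm{Hess}\,\phi=(nf-\Delta\chi+|\nabla\chi|^2)/r$.
Therefore $\theta_L=0$ is the equation
\begin{equation}\label{pt}
2\Delta\chi+(n-2)|\nabla\chi|^2=nf(v,e^\chi,x).
\end{equation}
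It is semilinear in $\chi$ for $n=2$, and in $e^{(n-2)\chi/2}$ for
$n>2$. Uniformly in $x$, $f\to-\infty$ as $r\to0$ and $f\to1$ as
$r\to\infty$. So there are ordered constant sub- and supersolutions,
and a smooth solution lies between them.

Since $rm'\leq M$, we have $r^nf'=(n-1)m-rm'\geq F>0$. If $\chi_1$ and
$\chi_2$ are solutions, then at a maximum of $\chi_1-\chi_2$
Eq.~(\ref{pt}) gives $f(e^{\chi_1})\leq f(e^{\chi_2})$. Hence
$\chi_1\leq\chi_2$ everywhere, and uniqueness follows by symmetry. The
linearized operator
\[
\mathcal D=2\Delta+2(n-2)\nabla\chi\cdot\nabla-nr_Hf'
\]
is invertible by the maximum principle, so $\chi$ is smooth in $v$. It
satisfies $\mathcal D\dot\chi=-n\dot m\,r_H^{1-n}<0$. Evaluating this
at a minimum of $\dot\chi$ shows that $\dot\chi>0$.

Multiplying Eq.~(\ref{pt}) by $r_H^{n-1}$ and integrating by parts, we
obtain
\begin{equation}\label{mh}
\langle m(v,r_H,\cdot)\rangle
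=\left\langle r_H^{n-1}\left(1+|\nabla\chi|^2\right)\right\rangle .
\end{equation}
As for null shells (see \cite{mars} and references there), we now
apply a Sobolev inequality. Beckner \cite{beckner} proved that
\[
\langle|\varphi|^q\rangle^{2/q}\leq\langle\varphi^2\rangle
+\frac{q-2}{n}\langle|\nabla\varphi|^2\rangle
\]
on $S^n$, for finite $q$ with $2\leq q\leq2n/(n-2)$. For $q=2n/(n-1)$
and $\varphi=r_H^{(n-1)/2}$ it reads
\[
(\mathcal A/\omega_n)^{(n-1)/n}\leq\left\langle r_H^{n-1}
\left(1+\tfrac{n-1}{2n}|\nabla\chi|^2\right)\right\rangle .
\]
The claim follows from Eq.~(\ref{mh}) and $m'>0$.

(d) For $0<v<v_1$ the scalar $G_{\mu\nu}G^{\mu\nu}=2\rho^2+np^2$
diverges as $r\to0$. For $v\geq v_1$ we have the
Schwarzschild--Tangherlini singularity. Let $r_1=m_1^{1/(n-1)}$.
Future causal curves obey $dv\geq0$ and $dr\leq\frac12f\,dv$. Here
$f\leq1$ everywhere, and $f<0$ for $v\geq v_1$, $r<r_1$. So such
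curves cannot leave the region $r<r_1-\frac12\max(v_1-v,0)$. When
$r_1>v_1/2$, this region contains a neighborhood of $r=0$, $v\geq0$.
\epf

\subsection{Case-1: EoS linear in $\rho$}

Here $\tau=r^{-nw}$, and (I) holds only for $w=0$. In (II),
integrability requires $nw>1$. The bound at large $r$ then requires
$nw\leq2$, and the bound at small $r$ requires $nw\geq2$. For $nw=2$
all of (II) holds. Thus \textit{the mass of an admissible solution can
depend on the angles if and only if $w=0$ or $w=2/n$.} The second
value makes Eq.~(\ref{T}) trace-free, in keeping with the special role
of conformally invariant electrodynamics found in \cite{ko}.

For other $w$, the violation of the energy conditions can be confined
to the interior of a black hole. Let $\gamma=1-nw\neq0$ and
$m=F(v)+Nr^\gamma/\gamma$ on the unit sphere. Then
\[
Q=n\dot F+\frac{r^{\gamma-1}}{\gamma}\left[nr\dot N-\Delta N
-\frac{(1-\gamma)^2}{\gamma(n+1-\gamma)}\frac{|\nabla N|^2}{N}\right].
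\]
Take any smooth $N>0$ on a compact interval of $v$, with
$\dot N\geq0$ if $\gamma>0$, and fix $r_0>0$. For large $\dot F$ we
have $Q>0$ on $r\geq r_0$, and for large $F$ the spheres $r=r_0$ are
trapped.

The first law of \cite{jf}, $p=-Ar+w\rho$, adds
$2Ar^{n+2}/[(n+2)(1+n+nw)]$ to the mass, and Theorem 1 again makes
both integration functions angle dependent. If $A\neq0$, however,
$p/\rho\to-(n+1)/n$ at large $r$, where the weak energy condition then
fails.

\subsection{Case-2: EoS with arbitrary dependence on $r$}

Now $\tau=\exp(-n\int_1^rw\,ds/s)$. Suppose that
$w=w_\infty+O(1/r)$ at large $r$, so that $\tau$ is comparable to
$r^{-nw_\infty}$ there. Then (I) becomes
\begin{equation}\label{dini}
\int_0^1\frac{w(r)}{r}\,dr<\infty\qquad\text{and}\qquad
w_\infty\leq\frac2n ,
\end{equation}
and Theorem 3 applies if in addition $w_\infty>1/n$.

The laws $w=Dr+Er^2$ and $w=Cr^k$ of \cite{jf}, with positive
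constants, satisfy the first of these conditions. They can obey the
dominant energy condition only in the ball where $w\leq1$; the
inequality in Eq.~(39) of \cite{jf} should be reversed. From any
smaller ball, $w$ can be continued within $[0,1]$ so as to equal $2/n$
at large $r$. Theorem 3 then gives a collapse without symmetry which
obeys the original law in that ball.

An elementary example is
\[
p=\frac{2r}{n(r+\ell)}\,\rho,\qquad
m=F(v)+N(v,x)\frac{\ell r}{r+\ell},
\]
on the unit sphere, with a constant $\ell>0$. In terms of
$s=r/(r+\ell)$, Eq.~(\ref{Q}) is
\[
Q=n\dot F+n\ell s\dot N-(1-s)\Delta N
-\frac{s^2}{n+2s}\frac{|\nabla N|^2}{N}.
\]
This is concave in $s$, so it is enough to test $s=0$ and $s=1$. The
dominant energy condition therefore holds at all radii if and only if
\[
n\dot F\geq\Delta N\qquad\text{and}\qquad
n(\dot F+\ell\dot N)\geq\frac{|\nabla N|^2}{(n+2)N}.
\]
By the first inequality, $N$ is constant on the sphere whenever
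$\dot F=0$. In this example the anisotropy lasts only while the
central mass is growing.

\subsection{Case-3: EoS with arbitrary dependence on $\rho$}

Along a ray, $d\ln\tau=P\,d\rho/[\rho(\rho+P)]$, and
$\rho\leq\rho+P\leq2\rho$. Let $w_0$ be the value of $dP/d\rho$ at
$\rho=0$. At large $r$ we have $w=w_0+O(r^{-n})$, so $\tau$ is
comparable to $r^{-nw_0}$. Thus \textit{the density of an admissible
solution can depend on the angles if and only if}
\begin{equation}\label{hag}
\int_1^\infty\frac{P(\rho)}{\rho^2}\,d\rho<\infty
\qquad\text{and}\qquad w_0\leq\frac2n .
\end{equation}
Theorem 3 applies if in addition $w_0>1/n$.

The first condition has a thermodynamic meaning. Define the entropy
density $\mathcal S$ by $d\ln\mathcal S=d\rho/(\rho+P)$ and the
temperature by $\Theta=(\rho+P)/\mathcal S$. Along a ray
$\mathcal S\propto r^{-n}$, so $\Theta\propto(1+w)\tau$. The integral
in Eq.~(\ref{hag}) therefore converges exactly when the temperature
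stays bounded at high density. This is the case for a fluid of
Hagedorn type, whose spherical collapse was studied in \cite{harko}.
For instance, $P=w_0\rho_0\ln(1+\rho/\rho_0)$ with $\rho_0>0$ and
$1/n<w_0\leq2/n$ meets all the hypotheses of Theorem 3.

\section{Conclusion}

We have found all null fluid spacetimes with converging, shear-free
and twist-free rays, for any EoS and in every dimension $n+2\geq4$.
The two functions of time in the spherical solutions become functions
of $n+1$ variables. For $p=w(r)\rho$ and $p=P(\rho)$ with
$0\leq p\leq\rho$, conditions (I) and (II) decide completely whether
the energy conditions allow this freedom on compact fronts. When (I)
holds and the mass is finite, a fluid of sufficiently small amplitude
but arbitrary angular profile collapses from flat space to a black
hole, with the dominant energy condition satisfied throughout. Each
incoming cone then carries a unique marginally trapped cut, which
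grows and obeys the Penrose inequality.

As in the spherical models, the fluid is specified only by its stress
tensor and its EoS. The restrictions in Theorem 2 rely on the absence
of shear and twist, and we make no claim about more general rays.

\begin{thebibliography}{99}
\bibitem{snyder} J. R. Oppenheimer and H. Snyder, Phys. Rev.
\textbf{56}, 455 (1939).
\bibitem{vaidya} P. C. Vaidya, Proc. Indian Acad. Sci. A \textbf{33},
264 (1951).
\bibitem{husain} V. Husain, Phys. Rev. D \textbf{53}, R1759 (1996).
\bibitem{wang} A. Wang and Y. Wu, Gen. Relativ. Gravit. \textbf{31},
107 (1999).
\bibitem{patel} L. K. Patel and N. Dadhich, arXiv:gr-qc/9909068.
\bibitem{rocha} J. F. Villas da Rocha, arXiv:gr-qc/0105095.
\bibitem{debnath} U. Debnath, N. C. Chakraborty and S. Chakraborty,
Gen. Relativ. Gravit. \textbf{40}, 749 (2008).
\bibitem{dawood} S. G. Ghosh and A. K. Dawood, Gen. Relativ. Gravit.
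\textbf{40}, 9 (2008).
\bibitem{plane} S. G. Ghosh and D. W. Deshkar, arXiv:gr-qc/0608132.
\bibitem{harko} T. Harko, Phys. Rev. D \textbf{68}, 064005 (2003).
\bibitem{vert} V. Vertogradov, arXiv:2311.15671.
\bibitem{kud} D. Kudryavcev, Y. Ling and V. Vertogradov,
arXiv:2602.10768.
\bibitem{mgm} M. D. Mkenyeleye, R. Goswami and S. D. Maharaj,
arXiv:1503.06651.
\bibitem{booth} B. Creelman and I. Booth, arXiv:1610.08793.
\bibitem{po} J. Podolsk\'y and M. Ortaggio, Class. Quantum Grav.
\textbf{23}, 5785 (2006), arXiv:gr-qc/0605136.
\bibitem{opz1} M. Ortaggio, J. Podolsk\'y and M. \v{Z}ofka,
arXiv:0708.4299.
\bibitem{opz2} M. Ortaggio, J. Podolsk\'y and M. \v{Z}ofka,
arXiv:1411.1943.
\bibitem{ko} D. Koko\v{s}ka and M. Ortaggio, arXiv:2109.08886.
\bibitem{tahamtan} T. Tahamtan, arXiv:2010.01689; T. Tahamtan,
D. Flores-Alfonso and O. Sv\'{\i}tek, arXiv:2311.03110.
\bibitem{jf} M. Jamil and M. U. Farooq, arXiv:0810.1686.
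\bibitem{tod} K. P. Tod, Class. Quantum Grav. \textbf{6}, 1159 (1989).
\bibitem{svitek} O. Sv\'{\i}tek, arXiv:1106.5674.
\bibitem{mars} M. Mars and A. Soria, arXiv:1203.2872.
\bibitem{beckner} W. Beckner, Ann. of Math. \textbf{138}, 213 (1993).
\end{thebibliography}

\end{document}
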